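# Absence of level repulsion in the local symmetry sectors of the Kennedy-Tasaki transformed spin-1 XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1 XXZ chain $H$ and its Kennedy-Tasaki transform $\tilde H$ share a spectrum but have different local symmetries. Yang and Xiong found numerically, for up to 12 sites, that the local symmetry sectors of $\tilde H$ do not follow the Gaussian orthogonal ensemble (GOE). We prove, with no random matrix assumption, that level repulsion fails in all of these sectors for every sufficiently large length $L$. Averaged over any interval of the single-ion anisotropy, the fraction of spacings below $s$ mean spacings is at least $c\,s\max\{1/L,\,[L\ln(L/s)]^{-1/2}\}$, whereas the GOE gives order $s^2$. At least $c\,9^L/\sqrt L$ pairs of levels cross in the interval. Under one moment bound expected from eigenstate thermalization, the estimate becomes uniform in $L$ and excludes a GOE limit. If the hidden symmetry blocks are modeled by independent GOE spectra, we also obtain the first two corrections to the Poisson gap ratio distribution. In particular, $\langle r\rangle=2\ln2-1+\pi(3-4\ln 2)/(\sqrt3L)+O(L^{-3/2})$.

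## I. Introduction

Small level spacings distinguish chaotic from integrable quantum systems. In a GOE spectrum, the fraction of spacings below $s$ mean spacings is of order $s^2$, which is called level repulsion. In a Poisson spectrum it is of order $s$ [1]. The ratio of consecutive spacings carries similar information and needs no unfolding [2].

Repulsion is expected only after all symmetries have been resolved. The standard theory of an unresolved symmetry is due to Rosenzweig and Porter [3] for spacings and to Giraud *et al.* [4] for gap ratios. Spectral statistics have since been used to detect non-local symmetries [5] and to reconstruct hidden symmetry groups [6]. This theory *assumes* that the blocks have statistically independent spectra. In a spin chain, however, all blocks are fixed by the same few couplings. Block structure alone says nothing about spacings, since any GOE spectrum can be divided into blocks.

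The Kennedy-Tasaki transformation [7,8] maps the spin-1 XXZ chain $H$ to a local model $\tilde H$ in which the $U(1)$ symmetry is non-local. Yang and Xiong [9] diagonalized both models for $L\le12$ and found non-GOE statistics in the local symmetry sectors of $\tilde H$. They attributed this to the mixing of magnetization sectors and suggested a Poisson limit for large $L$. They also determined how the local sectors of the two models correspond. Bai *et al.* [6] later recovered the hidden symmetry of a related disordered chain from numerical spectra. We know of no earlier proof of a quantitative loss of repulsion in such chains.

In this paper, we prove such a statement for $\tilde H$ itself. When a coupling changes, the hidden blocks drift relative to each other by an energy of order one. This is exponentially many level spacings, and the levels have limited velocities, so they must often be close together. Counting crossings by comparing the order of levels at two couplings is familiar from integrable models [10]. To pass from crossings to spacings, we borrow the soft rank of Blondel *et al.* [11] from machine learning. Section II defines the models and Sec. III the statistics. Section IV states and proves the results, and Sec. V concludes.

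## II. Models

We consider the open spin-1 chain

$$
H=\sum_{i=1}^{L-1}B_i+DQ,\qquad B_i=S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+\Delta S^z_iS^z_{i+1},\qquad Q=\sum_{i=1}^L\Big[(S^z_i)^2-\tfrac23\Big].
\tag{1}
$$

This is the model of Ref. [9], shifted by a constant so that it is traceless. The transformed model is

$$
\tilde H=UHU,\qquad U=\prod_{i<j}e^{i\pi S^z_iS^x_j}=U^\dagger=U^{-1}.
\tag{2}
$$

It has only nearest-neighbor interactions, and $U$ commutes with every $(S_i^\alpha)^2$ [7,8].

Both models commute with the $\pi$ rotations $U^z_\pi,U^x_\pi$ and with the inversion $\mathcal I:i\to L+1-i$. Their eigenvalues $Z,X,I=\pm1$ label the eight *local sectors*. In addition, $H$ conserves $M=\sum_iS^z_i$, so $\tilde H$ conserves the non-local operator $M_{KT}=UMU$.

We write $\langle O\rangle=3^{-L}\,\mathrm{Tr}\,O$ for operators. The single-site values $\langle S^\alpha S^\beta\rangle=\frac23\delta_{\alpha\beta}$ and $\langle (S^z)^4\rangle=\frac23$ give

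$$
\begin{aligned}
\langle H^2\rangle&=\sigma^2L+O(1), &\sigma^2&=(8+4\Delta^2+2D^2)/9,\\
\langle HM^2\rangle&=\kappa L+O(1), &\kappa&=(8\Delta+2D)/9 .
\end{aligned}
\tag{3}
$$

The drift of the blocks will be governed by

$$
A(D)=\frac{9\kappa}{8\sigma}=\frac{\Delta+D/4}{\sigma},\qquad A'(D)=\frac{2+\Delta^2-2\Delta D}{9\sigma^3}.
\tag{4}
$$

Since $A'$ has at most one zero, $A$ is not constant on any interval.

## III. Level spacing statistics

Fix a real $\Delta$ and a compact interval $J$ of values of $D$, with length $|J|>0$. Positive constants $c,C$ may depend on $\Delta$ and $J$ and may change from line to line.

Let $E_1\le\dots\le E_d$ be the levels of $\tilde H$ in one local sector. We show below that $d\simeq3^L/8$ and that the density of states is asymptotically Gaussian. The mean spacing at the center of the spectrum and two rescaled energies are therefore

$$
\bar\delta=\frac{\sigma\sqrt{2\pi L}}{d},\qquad t_n=\frac{E_n}{\bar\delta},\qquad y_n=\frac{E_n}{\sigma\sqrt L}=\frac{\sqrt{2\pi}}{d}\,t_n .
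\tag{5}
$$

The cumulative spacing distribution is

$$
F_L(s)=\frac1{|J|\,d}\int_J\#\{n:\ t_{n+1}-t_n\le s\}\,dD .
\tag{6}
$$

GOE statistics would give $F_L(s)\le Cs^2$. Let $\Phi$ be the standard normal distribution function. The unfolded spacing $d[\Phi(y_{n+1})-\Phi(y_n)]$ is at most $t_{n+1}-t_n$, so lower bounds on $F_L$ also hold after this unfolding.

The levels are continuous and piecewise analytic in $D$ [12]. Except at finitely many $D\in J$, the Hellmann-Feynman theorem gives their velocities as

$$
v_n=\bar\delta\,\frac{dt_n}{dD}=\langle\psi_n|Q-(\sigma'/\sigma)\tilde H|\psi_n\rangle ,
\tag{7}
$$

where the $\psi_n$ are orthonormal eigenvectors. We define

$$
V_p=\Big(\frac1{|J|\,d}\int_J\sum_n|v_n|^p\,dD\Big)^{1/p},
\tag{8}
$$

and let $V_\infty$ be the essential supremum of $|v_n|$.

The gap ratio $r\in[0,1]$ is the smaller of two consecutive spacings divided by the larger. For Poisson levels its density is $2/(1+r)^2$ and its mean is $\langle r\rangle=2\ln2-1$ [2].

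## IV. Results

### A. Absence of level repulsion in model $\tilde H$

**Theorem 1.** *There are $c>0$ and $L_0$ such that, for every $L\ge L_0$, every local sector, every $0<s\le1$ and every $1<p\le\infty$,*

$$
[4F_L(s)]^{1-1/p}\;V_p\ \ge\ c\,s .
\tag{9}
$$

*Moreover, with no assumption on the velocities,*

$$
F_L(s)\ \ge\ c\,s\,\max\Big\{\frac1L,\ \frac1{\sqrt{L\ln(L/s)}}\Big\}.
\tag{10}
$$

Thus $F_L(s)/s^2\to\infty$ whenever $s\sqrt{L\ln L}\to0$. For example, at $s=1/L$ the GOE prediction is too small by a factor of at least $c\sqrt{L/\ln L}$. No repulsion law $F_L(s)\le Cs^{1+\alpha}$ with $\alpha>0$ can hold.

The dependence on $L$ in Eq. (10) comes only from a worst-case bound on the velocities. Equation (9) immediately gives the following conditional improvement.

**Corollary.** *If $V_p$ stays bounded as $L\to\infty$ for one $p>2$, then $F_L(s)\ge c\,s^{p/(p-1)}$ uniformly in $L\ge L_0$. Since the exponent is less than 2, no limit of $F_L$ has GOE repulsion.*

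We do not prove this moment bound, but it is expected from eigenstate thermalization [13]. That hypothesis makes the diagonal elements of $Q/L$ a smooth function of the energy and magnetization densities. The subtraction in Eq. (7) removes the term linear in the energy. What remains of $v_n$ is of order $1+(E^2+M^2)/L$, which has bounded moments.

The proof of Theorem 1 has three steps. We identify the hidden blocks, compute their relative drift, and convert the drift into small spacings.

### B. Bond-centered inversion and the hidden blocks

The operators $n^\alpha_i=(S^\alpha_i)^2$ are commuting projectors, and $n^z_in^x_i=n^z_i+n^x_i-1$. Put $N_\alpha=\sum_in_i^\alpha$, so that $U^\alpha_\pi=(-1)^{N_\alpha}$. Since $U=(-1)^{\sum_{i<j}n^z_in^x_j}$, we have

$$
\mathcal IU\mathcal I\,U=(-1)^{\sum_{i\ne j}n^z_in^x_j}=(-1)^{N_zN_x+N_z+N_x+L}\equiv\eta .
\tag{11}
$$

Here $\eta=(-1)^L$ if $Z=X=1$, and $\eta=-(-1)^L$ otherwise. Hence $U$ maps the sector $\{Z,X,I\}$ of $\tilde H$ to the sector $\{Z,X,\eta I\}$ of $H$. This is the mapping found in Ref. [9].

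The charge $M_{KT}$ anticommutes with $U^x_\pi$. For this reason, Ref. [9] found no further quantum number inside the $Z=-1$ local sectors. Its square, however, commutes with $U^z_\pi$, $U^x_\pi$ and, by Eq. (11), with $\mathcal I$. *Every local sector therefore splits into blocks labeled by $m=|M_{KT}|$, with $(-1)^m=Z$.*

For $m>0$, the map $\psi\mapsto U(1+XU^x_\pi)\psi/\sqrt2$ identifies the sector $\{M=m,\eta I\}$ of $H$ with block $m$. Block $0$ corresponds to the sector $\{M=0,X,\eta I\}$.

From now on we work with $H$ in the sector $\{Z,X,\eta I\}$. We label a level by $j=(m_j,k_j)$, meaning the $k_j$-th lowest level of block $m_j$. These labels do not depend on $D$.

### C. Relative drift of the blocks

We begin with a standard high-temperature expansion. In Lemmas 1 and 2, $D\in J$ is fixed.

**Lemma 1.** *There is $\varepsilon>0$, independent of $L$, such that the following hold for complex $|\tau|,|z|\le\varepsilon$.*

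*(a) $\langle e^{\tau H+zM}\rangle=e^{\Psi(\tau,z)}$, where $\Psi$ is analytic and even in $z$, $\Psi(0,0)=0$, and $|\Psi|\le L\ln2$.*

*(b) For real $|\theta|\le\pi/2$ and every $\gamma\neq1$ in the group generated by $U^z_\pi,U^x_\pi,\mathcal I$, we have $|\langle\gamma e^{i\theta M}e^{\tau H}\rangle|\le Ce^{-cL}$.*

*Proof.* (a) Let $\Xi_n$ be the normalized trace for a chain of $n$ sites, with $\Xi_0=1$. Expand the exponential into words in the on-site and bond terms, and group the words by the set of bonds that occur. Each group factorizes over the intervals connected by those bonds. Summing over the length of the last interval gives $\Xi_n=\sum_{k=1}^nf_k\Xi_{n-k}$. With $a=|z|+|\tau D|$, the weights satisfy

$$
|f_1-1|\le e^a-1,\qquad |f_k|\le e^{ka}\big(e^{|\tau|\|B_1\|}-1\big)^{k-1}.
$$

Choose $\varepsilon$ so that $|f_1-1|\le\frac14$ and $\sum_{k\ge2}2^{k-1}|f_k|\le\frac14$. The ratios $\lambda_n=\Xi_n/\Xi_{n-1}$ obey

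$$
\lambda_n=f_1+\sum_{k=2}^n\frac{f_k}{\lambda_{n-1}\cdots\lambda_{n-k+1}},
$$

so $|\lambda_n-1|\le\frac12$ by induction. We take $\Psi=\sum_{n=1}^L\ln\lambda_n$. Spin-flip symmetry makes each $\Xi_n$ even in $z$.

(b) The unitary $\gamma e^{i\theta M}$ factorizes over the $\lfloor L/2\rfloor$ mirror pairs of sites and, for odd $L$, the central site. On each pair its normalized trace has modulus at most $1/3$. To see this, let $u$ be its single-site rotation. If $\gamma$ contains $\mathcal I$, the trace is $\mathrm{tr}(u^2)/9$. Otherwise it is $(\mathrm{tr}\,u)^2/9$, where $\mathrm{tr}\,u$ equals $-1$ or $1-2\cos\theta$.

A word of $n$ terms of $H$ touches at most $2n$ pairs. The quantity in (b) is therefore at most $3^{-\lfloor L/2\rfloor}\sum_n(9C|\tau|L)^n/n!$. This is exponentially small if $\varepsilon$ is small enough. ∎

The projector $\Pi$ onto a local sector is $\frac18$ times a signed sum of the eight group elements. Part (b) therefore gives $d=\frac183^L[1+O(e^{-cL})]$.

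We next weight the blocks. Let $w(x)=\sum_\theta c_\theta e^{i\theta x}$ be a finite sum over real frequencies that is even, nonnegative and not identically zero. Define

$$
\nu_j=\frac{w(m_j/\sqrt L)}{\sum_iw(m_i/\sqrt L)},\qquad G_w(y)=\sum_{j:\,y_j\le y}\nu_j,\qquad K_w=\frac{\mathbb E[x^2w(x)]}{\mathbb E[w(x)]}-\frac23 ,
\tag{12}
$$

where $x$ is a centered Gaussian variable of variance $2/3$. Gaussian limits and Berry-Esseen bounds for lattice Hamiltonians are known [14]. We need a weighted version whose error constant does not depend on the weight.

**Lemma 2.** *There is a constant $C_0$, independent of $w$, such that for each $w$ and all sufficiently large $L$,*

$$
\sup_y\big|G_w(y)-\Phi\big(y-K_wA/\sqrt L\big)\big|\le C_0/\sqrt L .
\tag{13}
$$

*Proof.* Put $W=w(M/\sqrt L)$. Below, only the terms written $O_w$ and $o(1)$ have bounds that depend on $w$.

Lemma 1(a) and the Schwarz lemma give $|\Psi(\tau,z)-\Psi(\tau,0)|\le CL|z|^2$. Hence the analytic function

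$$
\frac{\langle We^{\tau H}\rangle}{\langle e^{\tau H}\rangle}=\sum_\theta c_\theta\,e^{\Psi(\tau,i\theta/\sqrt L)-\Psi(\tau,0)}
$$

is $O_w(1)$ for $|\tau|\le\varepsilon$. By Cauchy's estimates, it equals $\langle W\rangle+\tau\langle WH\rangle+O_w(|\tau|^2)$ for $|\tau|\le\varepsilon/2$.

Cauchy's estimates also give

$$
\Psi(0,z)=\tfrac13Lz^2+O(L|z|^4),\qquad \partial_\tau\Psi(0,z)=\tfrac12z^2\langle HM^2\rangle+O(L|z|^4).
$$

Using Eq. (3), we obtain as $L\to\infty$

$$
\begin{aligned}
\langle e^{i\theta M/\sqrt L}\rangle&\to e^{-\theta^2/3}=\mathbb E[e^{i\theta x}],\\
\langle He^{i\theta M/\sqrt L}\rangle&\to-\tfrac12\kappa\theta^2e^{-\theta^2/3}=\tfrac98\kappa\,\mathbb E\big[(x^2-\tfrac23)e^{i\theta x}\big].
\end{aligned}
$$

It follows that $\langle W\rangle\to\mathbb E[w]>0$ and $\langle WH\rangle/\langle W\rangle\to\sigma AK_w$.

Now set $\tau=iu/(\sigma\sqrt L)$ and $\chi(u)=\langle e^{\tau H}\rangle$. We have $\Psi(\tau,0)=-u^2/2+O(u^2/L)+O(|u|^3/\sqrt L)$. Choose a small $\varepsilon_1>0$, independent of $w$, and put $u_0=\varepsilon_1\sqrt L$. Then, for $|u|\le u_0$,

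$$
|\chi(u)|\le e^{-u^2/4},\qquad |\chi(u)-e^{-u^2/2}|\le CL^{-1/2}(u^2+|u|^3)e^{-u^2/4}.
\tag{14}
$$

The characteristic function of $G_w$ is $\chi_w(u)=\langle\Pi We^{\tau H}\rangle/\langle\Pi W\rangle$. By Lemma 1(b), the difference $8\langle\Pi We^{\tau H}\rangle-\langle We^{\tau H}\rangle$ is $O_w(e^{-cL})$. By analyticity, so is its $\tau$ derivative. Therefore

$$
\chi_w(u)=\chi(u)\Big[1+\frac{iu\,(K_wA+o(1))}{\sqrt L}+O_w\Big(\frac{u^2}L\Big)\Big]+O_w(|u|e^{-cL}).
\tag{15}
$$

Esseen's smoothing inequality [15] bounds the left side of Eq. (13) by

$$
\frac1\pi\int_{-u_0}^{u_0}\Big|\chi_w(u)-e^{-u^2/2+iuK_wA/\sqrt L}\Big|\frac{du}{|u|}+\frac{24}{\pi\sqrt{2\pi}\,u_0}.
$$

By Eqs. (14) and (15), this is at most $(C+o(1))/\sqrt L$, with $C$ independent of $w$. ∎

The shift and the error in Eq. (13) have the same order in $L$. The shift can nevertheless be made to dominate, because $K_w$ can be arbitrarily large.

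By Eq. (4), we can fix $D_0<D_1$ in $J$ with $A(D_0)\ne A(D_1)$. Let $C_0$ be valid at both points.

**Lemma 3.** *Suppose that numbers $\rho_j(D)$ satisfy $|\rho_j/d-\Phi(y_j)|\le5C_0/\sqrt L$ for all $j$, at both $D_0$ and $D_1$. Then, for large $L$,*

$$
\sum_j|\rho_j(D_1)-\rho_j(D_0)|\ge c\,d^2/\sqrt L .
\tag{16}
$$

*The constant $c$ and the threshold for $L$ do not depend on the numbers $\rho_j$.*

*Proof.* Take $w(x)=\sin^{2n}(\omega x)$. As $\omega\to0$,

$$
K_w\to\frac{\mathbb E[x^{2n+2}]}{\mathbb E[x^{2n}]}-\frac23=\frac{4n}3 .
$$

We can thus fix $n$ and $\omega$ so that $K_w|A(D_1)-A(D_0)|/(2\sqrt\pi)\ge12C_0+2$.

Integration by parts and Lemma 2 show that $\sum_j\nu_j\Phi(y_j)=\int\Phi\,dG_w$ lies within $C_0/\sqrt L$ of

$$
\Phi\Big(\frac{K_wA}{\sqrt{2L}}\Big)=\frac12+\frac{K_wA}{2\sqrt{\pi L}}+O_w(L^{-3/2}).
$$

Hence $\sum_j\nu_j\rho_j/d$ lies within $6C_0/\sqrt L$ of the same number. The weights $\nu_j$ do not depend on $D$. Subtracting the two endpoint values gives

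$$
\Big|\sum_j\nu_j[\rho_j(D_1)-\rho_j(D_0)]\Big|\ge d/\sqrt L .
$$

Finally, $\nu_j\le C/d$, because $w\le1$ and $d^{-1}\sum_jw(m_j/\sqrt L)\to\mathbb E[w]>0$. ∎

Let $R_j$ be the rank of level $j$ in the whole local sector, with ties broken in any way. Lemma 2 with $w=1$ gives, at $D_0$ and $D_1$,

$$
|R_j/d-\Phi(y_j)|\le C_0/\sqrt L .
\tag{17}
$$

**Theorem 2.** *In every local sector and for all large $L$, at least $c\,9^L/\sqrt L$ pairs of levels have strictly opposite order at $D_0$ and $D_1$. Each such pair crosses inside $J$.*

*Proof.* At each endpoint, break ties first by the energy at the other endpoint and then by a fixed order of the labels. A pair is then inverted between the two rankings exactly when its energies are strictly reversed. The change $|R_j(D_1)-R_j(D_0)|$ is at most the number of inverted pairs containing $j$. Now apply Lemma 3 to $\rho_j=R_j$. ∎

### D. From drift to small spacings

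Theorem 2 does not yet bound $F_L$, since a tight group of $k$ levels allows of order $k^2$ crossings but has only $k-1$ small spacings. We therefore replace the rank by the soft rank of Ref. [11], which is continuous and changes only inside tight groups. We derive the properties that we need.

Put $\delta=s/2$. For the sorted levels $t_1\le\dots\le t_d$, let $g_n=t_n/\delta-n$. Let $\xi$ be the nondecreasing sequence closest to $g$ in the Euclidean norm. The soft rank is

$$
\rho_n=t_n/\delta-\xi_n=n+g_n-\xi_n .
$$

Call a maximal run $\{a,\dots,b\}$ on which $\xi$ is constant a *cluster*. By minimality, $\xi$ equals the mean of $g$ on each cluster. Also $g_a\ge\xi_a=\xi_b\ge g_b$, since otherwise lowering $\xi_a$ or raising $\xi_b$ would improve the fit. With $\bar t$ the mean of $t$ on the cluster, it follows that

$$
t_b-t_a\le\delta(b-a),\qquad a\le\rho_n\le b,\qquad \rho_n=\frac{a+b}2+\frac{t_n-\bar t}{\delta}.
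\tag{18}
$$

Between clusters we have $g_b\le\xi_b<\xi_{b+1}\le g_{b+1}$, so $t_{b+1}-t_b>\delta$. Equal levels thus lie in one cluster and have equal soft ranks. We may therefore attach a soft rank $\rho_j$ to each labeled level $j$, regardless of how ties are broken.

For a fixed ordering, $\rho$ is a Lipschitz function of $t$, because projection onto a convex cone is Lipschitz. The formulas for different orderings agree at ties. Hence $\rho_j(D)$ is Lipschitz in $D$.

*Proof of Theorem 1.* First, we check the hypothesis of Lemma 3. At $D_0$ and $D_1$, Eqs. (5), (17) and (18) give, for every cluster,

$$
\frac{b-a}d\le\frac{t_b-t_a}{d}+\frac{2C_0}{\sqrt L}\le\frac{b-a}{2d}+\frac{2C_0}{\sqrt L}.
$$

Thus $|\rho_j-R_j|\le b-a\le4C_0d/\sqrt L$. Together with Eq. (17), this shows that Eq. (16) holds for the soft ranks, uniformly in $0<s\le1$.

Second, let $\mathcal C(D)$ be the set of levels in clusters of size at least two. By Eq. (18), at least half of the $b-a$ spacings of such a cluster are at most $2\delta=s$. The cluster contains at most $2(b-a)$ levels. Therefore

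$$
\frac1{|J|\,d}\int_J|\mathcal C(D)|\,dD\le4F_L(s).
\tag{19}
$$

Third, we differentiate the last formula of Eq. (18). There are finitely many ordered partitions of the labels into clusters. Two Lipschitz functions that agree on a set have equal derivatives almost everywhere on it. So, for almost every $D$, we may differentiate with the partition held fixed. Clusters of size one contribute nothing, and

$$
\sum_j\Big|\frac{d\rho_j}{dD}\Big|\le\frac2\delta\sum_{j\in\mathcal C}\Big|\frac{dt_j}{dD}\Big|=\frac{4d}{s\,\sigma\sqrt{2\pi L}}\sum_{j\in\mathcal C}|v_j| .
$$

Integrating from $D_0$ to $D_1$ and comparing with Eq. (16), we obtain

$$
\frac1{|J|\,d}\int_J\sum_{j\in\mathcal C(D)}|v_j|\,dD\ \ge\ c\,s .
\tag{20}
$$

Hölder's inequality and Eq. (19) now give Eq. (9).

It remains to bound the velocities. The operator in Eq. (7) is unitarily equivalent to $Y=Q-(\sigma'/\sigma)H$, so $V_\infty\le CL$. The case $p=\infty$ of Eq. (9) then gives $F_L(s)\ge cs/L$.

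For finite $p\ge2$, split $Y$ into its on-site, even-bond and odd-bond parts. Under the normalized trace, each part is a sum of at most $L$ independent, bounded, centered variables. Hoeffding's inequality and the triangle inequality for Schatten norms give $\langle|Y|^p\rangle^{1/p}\le C\sqrt{pL}$. Jensen's inequality gives $\sum_j|v_j|^p\le\mathrm{Tr}|Y|^p$. Since $d\ge3^L/9$ for large $L$, we conclude that $V_p\le C\sqrt{pL}$.

Take $p=\ln(L/s)$, which exceeds 2 for $L\ge8$. Equation (9) yields

$$
4F_L(s)\ge\Big(\frac{cs}{\sqrt{pL}}\Big)^{1+1/(p-1)} .
$$

Because $\ln(\sqrt{pL}/cs)\le Cp$, the extra power $1/(p-1)$ costs only a constant factor. This proves Eq. (10). ∎

The same proof applies to any uniform nearest-neighbor spin-1 chain that has the symmetries of $H$ and depends linearly on a parameter. It requires only that $\sigma>0$ and that $\kappa/\sigma$ is not constant on $J$. For example, one may vary $\Delta$ at fixed $D$.

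### E. Approach to Poisson statistics

In this subsection only, we adopt the model of Refs. [3,4]. The blocks are taken to be independent stationary GOE sequences with densities $\mu_m$, where $\sum_m\mu_m=1$. Convergence to Poisson statistics for many blocks is classical [1,4]. We determine its rate and the shape of the correction, using the exact bulk GOE process rather than a Wigner surmise. Put $q_k=\sum_m\mu_m^k$ and $\mu=\max_m\mu_m$.

**Theorem 3.** *In this model, as $\mu\to0$ and uniformly in $0\le r\le1$, the gap ratio density is*

$$
P(r)=\frac2{(1+r)^2}+\frac{\pi^2}3\Lambda\,\frac{4r-1-r^2}{(1+r)^4}+O(\mu^2q_3),\qquad\Lambda=q_3+2q_4-3q_2q_3 .
\tag{21}
$$

*If the $\mu_m$ are the relative dimensions of the blocks in a local sector of $\tilde H$, the error is $O(L^{-2})$ and*

$$
\Lambda=\frac{\beta^2}{\sqrt3}-\Big(\sqrt{\tfrac32}-1+\tfrac38\delta_{Z,1}\Big)\beta^3+O(L^{-2}),\qquad\beta=\sqrt{\frac{12}{\pi L}} .
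\tag{22}
$$

*Proof.* For the GOE at unit density, let $\mathcal E(s)$ be the probability that an interval of length $s$ is empty. Let $P_1=\mathcal E''$ be the spacing density and $P_2(x,y)$ the joint density of consecutive spacings. We use the standard facts [1,16] that $\mathcal E'$ and $\mathcal E''$ are bounded and that, for all nonnegative arguments,

$$
\mathcal E(s)=1-s+O(s^3),\quad \mathcal E(s)\le e^{-cs},\quad P_1'(s)=\tfrac{\pi^2}6+O(s^2),\quad P_2(x,y)=O\big((x+y)^2\big).
$$

The last bound holds because $P_2$ is at most the three-point correlation function, which is bounded and vanishes like $xy(x+y)$.

Let $h(x,y)$ be the probability that the two spacings next to a GOE level exceed $x$ and $y$, and put $u=x+y$. Conditioning on the block of the middle level gives the joint density of consecutive spacings in the superposition [4]:

$$
\mathcal P(x,y)=\partial_x\partial_y\sum_m\mu_m\,h(\mu_mx,\mu_my)\,\Omega_m(u),\qquad\Omega_m(u)=\prod_{m'\ne m}\mathcal E(\mu_{m'}u).
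$$

Then $P(r)=2\int_0^\infty x\,\mathcal P(x,rx)\,dx$. For an exponentially decaying $f$, integration by parts shows that this integral maps

$$
\partial_x\partial_yf(u)\mapsto\frac{2f(0)}{(1+r)^2},\qquad
\partial_x\partial_y[xyf(u)]\mapsto2\,\frac{4r-1-r^2}{(1+r)^4}\int_0^\infty uf(u)\,du .
\tag{23}
$$

The difference $h(x,y)-h(u,0)$ vanishes on both axes. Its mixed derivative is $P_2(x,y)+P_1'(u)=\pi^2/6+O(u^2)$. Hence

$$
h(x,y)=h(u,0)+\tfrac{\pi^2}6xy+k(x,y),
\tag{24}
$$

where $k=O(u^4)$, the first derivatives of $k$ are $O(u^3)$, and $\partial_x\partial_yk=O(u^2)$.

For $\mu\le1/6$, the function $\Omega_m$ and its first two derivatives are at most $Ce^{-cu}$ in modulus, because the undifferentiated factors have total density at least $1/2$. By Eq. (23), the first term of Eq. (24) contributes exactly the Poisson density. The last term contributes $O(q_5)=O(\mu^2q_3)$. The middle term gives the correction in Eq. (21), with $\Lambda$ replaced by $\sum_m\mu_m^3\int_0^\infty u\,\Omega_m\,du$.

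To evaluate this sum, use $\ln\mathcal E(s)=-s-s^2/2+O(s^3)$ for $u\le\mu^{-1/2}$ and the exponential bound for larger $u$. This gives

$$
\Omega_m(u)=e^{-u}\big(1+\mu_mu-\tfrac12q_2u^2\big)+O(\mu^2e^{-cu}).
$$

Thus $\int_0^\infty u\,\Omega_m\,du=1+2\mu_m-3q_2+O(\mu^2)$, which proves Eq. (21).

For the chain, let $T_m$ be the number of $S^z$ configurations with $M=m$. Inversion, spin flip and their product each fix at most $3^{\lceil L/2\rceil}$ configurations. By Sec. IV B, the block dimensions are $T_m/2$ for $m>0$ and $T_0/4$ for $m=0$, up to $O(3^{L/2})$.

The local limit theorem for symmetric lattice variables [17] gives $4T_m/3^L=\beta e^{-3m^2/(4L)}+O(L^{-3/2})$, uniformly in $m$. Poisson summation over the $m$ of the required parity then gives, for $k\ge2$,

$$
q_k=\frac{\beta^{k-1}}{\sqrt k}-\delta_{Z,1}\Big(\frac12-\frac1{2^k}\Big)\beta^k+O(\beta^{k+1}).
$$

Substitution into $\Lambda$ proves Eq. (22). ∎

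Since $\int_0^1r(4r-1-r^2)(1+r)^{-4}dr=\frac34-\ln2$, the mean gap ratio is

$$
\begin{aligned}
\langle r\rangle&=2\ln2-1+\frac{\pi^2}{3}\Big(\frac34-\ln2\Big)\Lambda+O(L^{-2})\\
&=2\ln2-1+\frac{\pi(3-4\ln2)}{\sqrt3\,L}+O(L^{-3/2}).
\end{aligned}
\tag{25}
$$

The coefficient of $1/L$ is about $0.412$. Two random levels belong to the same block with probability $q_2\sim L^{-1/2}$, but no correction of that order appears in the gap ratio.

As a check, Eq. (21) for 12 equal blocks has $\Lambda=11/1728$ and gives $\langle r\rangle\approx0.387485$. The surmise value tabulated in Ref. [4] is $0.387482$.

## V. Conclusions

We have studied the local symmetry sectors of the Kennedy-Tasaki transformed spin-1 XXZ chain at large $L$. The results are the following.

i). Level repulsion fails in all eight sectors, for every $\Delta$ and on average over every interval of $D$. The bound (10) and the $c\,9^L/\sqrt L$ crossings of Theorem 2 hold for the Hamiltonian itself, with no statistical assumption.

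ii). If one moment of the level velocities of order $p>2$ stays bounded, the limiting spacing distribution cannot be that of the GOE.

iii). If the blocks labeled by $|M_{KT}|$ behave as independent GOE spectra, the Poisson limit suggested in Ref. [9] is approached at the rate $1/L$, with the corrections (21) and (22). The sectors $Z=1$ and $Z=-1$ first differ at order $L^{-3/2}$.

The prefactor in Eq. (10) decreases with $L$, so that bound alone does not determine the limit of $F_L(s)$ at fixed $s$. Results ii) and iii) are conditional, and we have not proved GOE statistics within a block. By Eq. (9), any improvement of $V_p\le C\sqrt{pL}$ would directly strengthen the unconditional bound.
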